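\documentclass{article}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\unit}{\mathopen{]}0,1\mathclose{[}}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Expected Qualitative Utility by Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of Lehmann's representation theorem for Expected Qualitative
Utility Maximization is given. One separating hyperplane determines the
preferences everywhere except on a proper face of the set of lotteries, and
induction takes care of that face. The proof needs neither the
von Neumann-Morgenstern theorem nor a study of the overriding relation.
It also shows that one of Lehmann's four postulates follows from the other
three.
JEL no.: D81. Keywords: Utility Theory, Nonstandard Utilities, Convex
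Separation.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper gives a new proof of the main theorem of Lehmann~\cite{Leh}.
That theorem characterizes, by weak forms of Independence and Continuity,
the preferences of a decision maker whose utilities are nonnegative
nonstandard numbers and who disregards any difference that is infinitesimal
relative to the utilities compared.

Imagine a raffle whose prizes are a house, a bicycle and a postcard.
A buyer ranks tickets by their chance of winning the house. Two tickets with
the same positive chance are equally good to her, whatever else they offer.
Only when neither ticket can win the house does she look at the chance of
winning the bicycle. If $\epsilon$ is a positive infinitesimal, her behavior
is described by the utility
\[
u(p) = p(\mbox{house}) + \epsilon \, \bigl( p(\mbox{bicycle}) + \epsilon \bigr).
\]
Her tickets form a triangle. One real affine function, the chance of the
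house, settles every comparison except those within the edge on which it
vanishes. On that edge a smaller problem of the same kind remains.

We shall see that the general case looks just like this. The differences
$p-q$, for $p$ preferred to $q$, form a convex set that misses the origin.
A hyperplane separating this set from the origin provides a real affine
function $v$, which we normalize to have minimum zero. It settles every
comparison except those within the face $v=0$. If $w$ is a utility for that
face, then $v+\epsilon w$ is a utility for all lotteries.

\section{Background}
\label{sec:back}
Throughout, $P$ is a convex set of probability measures that is
{\em finitely generated}, i.e., the convex hull of a nonempty finite set.
Its linear span $V$ is thus a real vector space of finite dimension.
We write $\R$ for the standard reals and $\unit$ for the standard open unit
interval. A function $u$ on $P$ or on $V$ is {\em affine} (``linear''
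in~\cite{Leh}) if
$u(\lambda p+(1-\lambda)q)=\lambda u(p)+(1-\lambda)u(q)$ for all $p$, $q$
and all $\lambda\in\unit$.

Preference is a binary relation $>$ on $P$. We write $p\geq q$ when $q>p$
fails, and $p\sim q$ when neither $p>q$ nor $q>p$ holds.
A {\em weak order} is a relation that is asymmetric and negatively
transitive; the latter means that $p>r$ implies, for each $q$, that $p>q$ or
$q>r$. For a weak order, $\sim$ is an equivalence relation, and a chain of
$\geq$'s that contains one $>$ may be contracted to $>$.

We need one fact about convexity, the textbook separation
theorem~\cite[Theorems 11.1 and 11.3]{Rock}.\footnote{For completeness, here
is a proof. Put an inner product on the span of $D$. For a nonempty finite
$F\subseteq D$, the point $e$ of the convex hull of $F$ nearest to $0$ is
nonzero and satisfies $\langle e,d\rangle\geq0$ for all $d\in F$. By
compactness of the unit sphere, a single unit vector $e$ satisfies this for
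all $d\in D$. Lying in the span of $D$, it is not orthogonal to all of $D$.
Extend $\langle e,\cdot\rangle$ linearly to $V$.}
\begin{quote}
{\bf Separation.} If $D\subseteq V$ is nonempty and convex and $0\notin D$,
then some linear $f:V\rightarrow\R$ is nonnegative on $D$ and not
identically zero on $D$.
\end{quote}

\section{Qualitative utilities}
\label{sec:qual}
Let $\cR$ be a nonstandard model of the real numbers, and $\cR_+$ the set of
its nonnegative elements. All we use is that $\cR$ is an ordered field
properly containing $\R$. It therefore has positive infinitesimals, and each
finite $x\in\cR$ is infinitely close to a unique real number $\st x$, its
standard part. The map $\st$ is $\R$-linear and preserves $\leq$.

\begin{definition}[Lehmann]
\label{def:qual}
For $x,y\in\cR_+$, write $x\succ y$ if $x>0$ and $(x-y)/x\geq\delta$ for
some standard $\delta>0$.
\end{definition}

A function $u:P\rightarrow\cR_+$ {\em represents} $>$ if, for all
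$p,q\in P$,
\begin{equation}
\label{eq:rep}
p>q \ \Leftrightarrow \ u(p)\succ u(q).
\end{equation}
The properties of $\succ$ that we need are proved in
Appendix~\ref{app:order}.

\begin{lemma}
\label{le:order}
Let $x,y\in\cR_+$.
\begin{enumerate}
\item\label{o:c} $x\succ y$ iff $y<cx$ for some $c\in\unit$. In particular,
$x\succ y$ iff $tx\succ ty$, for any $t>0$ in $\cR$.
\item\label{o:weak} The relation $\succ$ is a weak order.
\item\label{o:st} If $x$ and $y$ are finite and not both infinitesimal, then
$x\succ y$ iff $\st x>\st y$.
\end{enumerate}
\end{lemma}

\section{Postulates}
\label{sec:post}
The definition and the four postulates below are those of~\cite{Leh}.

\begin{definition}[Lehmann]
\label{def:over}
Write $r\gg p$ ($r$ {\em overrides} $p$) if $r>p$ and
$\lambda p+(1-\lambda)r\sim\lambda q+(1-\lambda)r$ whenever $p>q$ and
$\lambda\in\unit$.
\end{definition}

\begin{description}
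\item[A1] The relation $>$ is a weak order on $P$.
\item[A$'$2] If $p>q$ and $r\not\gg p$, then
$\lambda p+(1-\lambda)r>\lambda q+(1-\lambda)r$ for all $\lambda\in\unit$.
\item[A$'$3] If $p>q>r$, then $\alpha p+(1-\alpha)r>q$ for some
$\alpha\in\unit$.
\item[A$''$3] If $p>q>r$ and $p\not\gg q$, then $q>\beta p+(1-\beta)r$ for
some $\beta\in\unit$.
\end{description}

Let us verify that they hold whenever an affine $u:P\rightarrow\cR_+$
represents $>$. Postulate {\bf A1} follows from Lemma~\ref{le:order},
part~\ref{o:weak}. For {\bf A$'$3}, part~\ref{o:c} provides
$\alpha\in\unit$ with $u(q)<\alpha^2u(p)$. Since $u(r)\geq0$, this gives
$u(q)<\alpha\,u(\alpha p+(1-\alpha)r)$, as required.

For the other two postulates we rescale $u$, which part~\ref{o:c} allows, and
compare standard parts by part~\ref{o:st}. First observe that
\begin{equation}
\label{eq:finite}
\mbox{if $u(p)=1$ and $r\not\gg p$, then $u(r)$ is finite.}
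\end{equation}
Indeed, if $u(r)$ is infinite, divide $u$ by it. Now $r$ has utility $1$,
while $p$ and every $q$ with $p>q$ have infinitesimal utility. Hence $r>p$,
and the utilities of both mixtures in Definition~\ref{def:over} have standard
part $1-\lambda$. Thus $r\gg p$.

For {\bf A$'$2}, $p>q$ gives $u(p)>0$, so we may assume $u(p)=1$. Then
$\st u(q)<1$, and $u(r)$ is finite by~(\ref{eq:finite}). The standard parts of
the utilities of the two mixtures differ by $\lambda(1-\st u(q))>0$, so the
first mixture is preferred.

For {\bf A$''$3}, we may likewise assume $u(q)=1$. Then $\st u(r)<1$, and
$u(p)$ is finite by~(\ref{eq:finite}). Any small enough $\beta\in\unit$
satisfies $\beta\st u(p)+(1-\beta)\st u(r)<1$, and therefore
$q>\beta p+(1-\beta)r$.

\section{Representation Result}
\label{sec:rep}
The equivalence of conditions~\ref{t:four} and~\ref{t:rep} below is Theorem~1
of~\cite{Leh}. Condition~\ref{t:three} is a by-product of our proof.

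\begin{theorem}
\label{the:main}
For a binary relation $>$ on a finitely generated $P$, the following are
equivalent:
\begin{enumerate}
\item\label{t:four} $>$ satisfies {\bf A1}, {\bf A$'$2}, {\bf A$'$3} and
{\bf A$''$3};
\item\label{t:three} $>$ satisfies {\bf A1}, {\bf A$'$2} and {\bf A$'$3};
\item\label{t:rep} for some nonstandard model $\cR$, some affine
$u:P\rightarrow\cR_+$ represents $>$.
\end{enumerate}
When they hold, any nonstandard model will serve, and $u$ may be taken
strictly positive.
\end{theorem}

Condition~\ref{t:four} trivially implies condition~\ref{t:three}, and
Section~\ref{sec:post} showed that condition~\ref{t:rep} implies
condition~\ref{t:four}. The remaining implication and the last sentence are
proved in Appendix~\ref{app:comp}.

\section{Comparison with previous work}
\label{sec:previous}
The only earlier proof we know is Lehmann's~\cite{Leh}; the companion
abstract~\cite{LehTARK} lists the same postulates without a proof.
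His completeness argument passes through seventeen lemmas and corollaries.
They establish that mixtures are monotone in their weights, that indifference
equations can be solved, that indifferent lotteries may be substituted in
mixtures, and that $\gg$ is a weak order. The von Neumann-Morgenstern theorem
is then applied to each equivalence class of $\gg$. Our argument has two
lemmas and one separation. Parts~\ref{m:bet} and~\ref{m:both} of
Lemma~\ref{le:mix} are among Lehmann's lemmas and are reproved here. The use
of successive powers of an infinitesimal for successive levels is also his,
and Sections~\ref{sec:qual} and~\ref{sec:post} condense his soundness
argument.

The two constructions also differ in what they produce. In~\cite{Leh} the
utility is defined to be $\epsilon^iu_i$ on the $i$-th class, with $u_i$ real
and positive. As written, this is not exactly affine when there are several
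classes. A proper mixture of $p$ in the top class and $q$ in the next one
receives a real utility, whereas $\lambda u(p)+(1-\lambda)u(q)$ has a nonzero
infinitesimal part. Our $u$ is a sum of functions affine on all of $V$, so the
difficulty does not arise.

Obtaining a utility by separating preference differences from the origin is
a classical idea: see Aumann~\cite{Aum}, and Dentcheva and
Ruszczy\'nski~\cite{DR} for such a proof of the expected utility theorem.
Akita~\cite{Aki} applies separation to betweenness preferences. Hierarchies of
real functionals go back to Hausner's lexicographic utilities~\cite{Hau}, and
their coding by powers of an infinitesimal is well known;
see~\cite{Hal,PA}. The lexicographic theory assumes full Independence, and
its next functional breaks the ties left by the previous one. In the present
setting, convexity of the differences survives the weakening of Independence,
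and {\bf A$'$3} allows a tie to be broken only where the previous functional
is at its minimum. This is why the induction runs over faces.

\section{Conclusion}
Lehmann's representation theorem follows from the convexity of the set of
preference differences, one half of Continuity, and induction on the number
of generators. The other half of Continuity, {\bf A$''$3}, may be dropped from
the list of postulates. The extension to subjective probabilities
in~\cite{Leh} builds on this theorem and has not been reconsidered here.

\appendix
\section{Properties of the Qualitative Ordering}
\label{app:order}
\begin{proof}[Proof of Lemma~\ref{le:order}]
For part~\ref{o:c}, if $x>0$ and $(x-y)/x\geq\delta$, then $\delta\leq1$ and
$c=1-\delta/2$ will do. Conversely, $y<cx$ forces $x>0$, and $\delta=1-c$ will
do.

For part~\ref{o:weak}, asymmetry holds because $x\succ y$ implies $x>y$.
If $x\succ z$, choose $c\in\unit$ with $z<c^2x$. For any $y$, either $y<cx$
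or $z<c^2x\leq cy$. Thus $x\succ y$ or $y\succ z$.

For part~\ref{o:st}, if $y<cx$ then $x$ is not infinitesimal, since otherwise
$y$ would be too. Hence $\st y\leq c\st x<\st x$. Conversely, if
$\st y<\st x$, then $\st y<c\st x$ for some $c\in\unit$, and so $y<cx$.
\end{proof}

\section{Derivation of the completeness result}
\label{app:comp}
In this appendix, $>$ satisfies {\bf A1}, {\bf A$'$2} and {\bf A$'$3} on $P$.
The first lemma contains our only use of {\bf A$'$2} and of $\gg$.

\begin{lemma}
\label{le:mix}
Let $p>q$ and $\lambda\in\unit$.
\begin{enumerate}
\item\label{m:ind} For every $r$,
$\lambda p+(1-\lambda)r\geq\lambda q+(1-\lambda)r$, with strict preference if
$p\geq r$.
\item\label{m:bet} $p>\lambda p+(1-\lambda)q>q$.
\item\label{m:both} If also $p'>q'$, then
$\lambda p+(1-\lambda)p'>\lambda q+(1-\lambda)q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r\gg p$, then $r>p$ and the two mixtures in part~\ref{m:ind} are
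indifferent, by Definition~\ref{def:over}. Otherwise {\bf A$'$2} applies.
For part~\ref{m:bet}, use part~\ref{m:ind} with $r=p$ (and weight $1-\lambda$)
and with $r=q$. For part~\ref{m:both}, we may assume by symmetry that
$p\geq p'$. Two applications of part~\ref{m:ind} then give
\[
\lambda p+(1-\lambda)p' \;>\; \lambda q+(1-\lambda)p' \;\geq\;
\lambda q+(1-\lambda)q'. \qedhere
\]
\end{proof}

The second lemma finds the top level of the utility.

\begin{lemma}
\label{le:top}
Let $Q$ be the convex hull of a finite subset of $P$, and suppose that some
two elements of $Q$ are not indifferent. There is an affine
$v:V\rightarrow\R$, nonconstant on $Q$ and with minimum $0$ on $Q$, such that
\[
p>q \ \Leftrightarrow \ v(p)>v(q)
\]
whenever $p,q\in Q$ and $v(p)$, $v(q)$ are not both zero.
\end{lemma}
\begin{proof}
The set $D=\{p-q \mid p,q\in Q,\ p>q\}$ is nonempty and does not contain $0$.
It is convex by Lemma~\ref{le:mix}, part~\ref{m:both}. Take $f$ as given by
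Separation, let $z\in Q$ minimize $f$ on $Q$, and put $v=f-f(z)$. Then $v$ is
nonconstant on $Q$, its minimum there is $v(z)=0$, and, for all $p,q\in Q$,
\begin{equation}
\label{eq:mono}
p>q \ \Rightarrow \ v(p)\geq v(q).
\end{equation}

Suppose $v(p)>v(q)$. By~(\ref{eq:mono}) we cannot have $q>p$. If $p\sim q$,
pick $r\in Q$ that is not indifferent to them. Either $r>q$ or $p>r$, and
Lemma~\ref{le:mix}, part~\ref{m:bet} gives, respectively,
\[
\lambda r+(1-\lambda)q>q\sim p \qquad\mbox{or}\qquad
q\sim p>\lambda r+(1-\lambda)p
\]
for all $\lambda\in\unit$. In either case, applying~(\ref{eq:mono}) and letting
$\lambda$ tend to $0$ yields $v(q)\geq v(p)$, a contradiction. Hence $p>q$.

Suppose, conversely, that $p>q$ and that $v(p)$, $v(q)$ are not both zero.
If $v(q)=0$, then $v(p)>v(q)$. Otherwise $v(q)>v(z)$, so $q>z$ by the previous
paragraph. By {\bf A$'$3}, $\alpha p+(1-\alpha)z>q$ for some $\alpha\in\unit$.
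Now~(\ref{eq:mono}) gives $\alpha v(p)\geq v(q)>0$, and therefore $v(p)>v(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Fix any nonstandard model $\cR$ and a positive infinitesimal $\epsilon\in\cR$.
We prove the following claim by induction on the size of a nonempty finite set
$G\subseteq P$ with convex hull $Q$:
\begin{quote}
there is an affine $u:V\rightarrow\cR$, all of whose values are finite, that is
strictly positive on $Q$ and satisfies~(\ref{eq:rep}) for all $p,q\in Q$.
\end{quote}
Taking for $G$ a set of generators of $P$ then completes the proof.

If all elements of $Q$ are indifferent, as happens when $G$ is a singleton,
take $u=1$. Otherwise, let $v$ be given by Lemma~\ref{le:top}. As $v\geq0$ on
$Q$, the set $Z=\{p\in Q \mid v(p)=0\}$ is the convex hull of $G\cap Z$. This
is a nonempty proper subset of $G$, because $v$ attains the value $0$ on $Q$
and is not constant there. Let $w$ be the function that the induction
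hypothesis provides for $G\cap Z$, and put
\[
u=v+\epsilon w.
\]
This function is affine, its values are finite, and $\st u=v$. It is strictly
positive on $Q$, since $u=\epsilon w>0$ on $Z$ and $\st u>0$ on $Q\setminus Z$.

Let $p,q\in Q$. If both lie in $Z$, then Lemma~\ref{le:order}, part~\ref{o:c}
and the choice of $w$ give
\[
u(p)\succ u(q) \ \Leftrightarrow \ w(p)\succ w(q) \ \Leftrightarrow \ p>q.
\]
If not, then Lemma~\ref{le:order}, part~\ref{o:st} and Lemma~\ref{le:top} give
\[
u(p)\succ u(q) \ \Leftrightarrow \ v(p)>v(q) \ \Leftrightarrow \ p>q. \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Aki}
Y.~Akita.
A simple proof of the representation theorem for betweenness preferences.
arXiv:2405.11371, 2024.

\bibitem{Aum}
R.~J. Aumann.
Utility theory without the completeness axiom.
{\em Econometrica}, 30:445--462, 1962.

\bibitem{DR}
D.~Dentcheva and A.~Ruszczy\'nski.
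Common mathematical foundations of expected utility and dual utility theories.
arXiv:1211.4469, 2012.

\bibitem{Hal}
J.~Y. Halpern.
Lexicographic probability, conditional probability, and nonstandard
probability.
arXiv:cs/0306106, 2003.

\bibitem{Hau}
M.~Hausner.
Multidimensional utilities.
In R.~M. Thrall, C.~H. Coombs and R.~L. Davis, editors,
{\em Decision Processes}, pages 167--180. Wiley, 1954.

\bibitem{Leh}
D.~Lehmann.
Expected qualitative utility maximization.
arXiv:cs/0202023, 2002.

\bibitem{LehTARK}
D.~Lehmann.
Nonstandard numbers for qualitative decision making (extended abstract).
arXiv:cs/0202029, 2002.

\bibitem{PA}
A.~P. Pedersen and S.~A. Alexander.
Formal power series representations in probability and expected utility
theory.
arXiv:2508.00294, 2025.

\bibitem{Rock}
R.~T. Rockafellar.
{\em Convex Analysis}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
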